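\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.9cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\wt}{\mathbf{wt}}

\begin{document}

\begin{center}
{\large\bf Stable multivariate Narayana polynomials and bracketings}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.}
We give a short elementary proof of the theorem of Yang and Zhang that two
generating polynomials of labeled plane trees are real stable and specialize to
the Narayana polynomials of types A and B. When a tree is written as a bracketed
word, its weight is read off by comparing the two halves of each bracket. One
substitution rule then gives a recurrence in one variable, the same for both
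types. The specializations follow from the Leibniz rule, and stability follows
from the sign of a logarithmic derivative. Beyond the rules of differentiation,
the proof uses only the fundamental theorem of algebra.

\medskip
\noindent{\bf AMS Classification 2020:} 05A15, 05C05, 26C10

\section{Introduction}

The real-rootedness of a combinatorial polynomial can often be traced to a
property of a refinement in many variables. Write $\mathbb{H}_+$ for the set of
complex numbers with positive imaginary part. A real polynomial is
\emph{real stable} if it is the zero polynomial or has no zero with all
coordinates in $\mathbb{H}_+$; see Wagner's survey~\cite{Wagner}. Stable
refinements are known for the Eulerian polynomials, by Br\"and\'en, Haglund,
Visontai, and Wagner~\cite{BHVW}, and for the second-order Eulerian polynomials,
by Haglund and Visontai~\cite{HV}.

This paper concerns the Narayana polynomials of types A and B,
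\[
N_n^A(x)=\sum_{k=1}^n\frac1n\binom nk\binom n{k-1}x^k,
\qquad
N_n^B(x)=\sum_{k=0}^n\binom nk^2x^k .
\]
Let $\mathcal T_m$ be the set of rooted plane trees whose nodes are labeled
bijectively by $[m]=\{1,\dots,m\}$. Let $\mathcal T^*_n\subset\mathcal T_{n+2}$
consist of the trees in which $1$ is a leaf and is the leftmost child of $2$.
Yang and Zhang~\cite{YZ} introduced the polynomials
\[
F_n(\mathbf x,\mathbf y,s,t)=\sum_{T\in\mathcal T_{n+1}}\wt(T),
\qquad
F^*_n(\mathbf x,\mathbf y,s,t)=\sum_{T\in\mathcal T^*_n}\wt(T).
\]
The weight, recalled in Section~\ref{sec-insertion}, records leaves, interior
nodes, and improper edges. Improper edges appear in the work of Shor~\cite{Shor}
on Cayley trees and of Guo and Zeng~\cite{GZ} on plane trees. Our purpose is to
give a simpler proof of the following result.

\begin{thm}[Yang and Zhang {\cite[Theorem 1]{YZ}}]\label{thm-main}
Let $n\ge1$.
\begin{itemize}
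\item[(i)] If $x_k=x$ and $y_k=1$ for all $k$, then
\[
F_n(\mathbf x,\mathbf y,t,t)=(n+1)!\,t^nN_n^A(x),
\qquad
F^*_n(\mathbf x,\mathbf y,t,t)=n!\,t^{n+1}N_n^B(x).
\]
\item[(ii)] For all real $s,t>0$, the polynomials $F_n$ and $F_n^*$ are real
stable in $\mathbf x$ and $\mathbf y$.
\end{itemize}
\end{thm}

The only earlier proof known to us is the one in~\cite{YZ}. It starts from an
insertion algorithm with four operations on trees, which are encoded by
context-free grammars. Part~(i) relies on the enumeration of plane trees by
leaves and, in type B, on the finer enumeration by old leaves due to Chen,
Deutsch, and Elizalde~\cite{CDE}, followed by a Vandermonde summation. Part~(ii)
relies on multi-affinity and on the theorem of Borcea and Br\"and\'en~\cite{BB}
on linear operators that preserve stability.

We also insert the largest label, but we make two changes. First, we write trees
as bracketings. The four operations become one substitution, whose effect on the
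weight is immediate. Second, we add a common variable $z$ to all the $x_k$ and
$y_k$. The multivariate recurrence of~\cite{YZ} becomes a recurrence in $z$
alone, from which each part of the theorem follows in a few lines. The grammars,
the two enumerations, multi-affinity, and the Borcea--Br\"and\'en theorem are no
longer needed.

The tools are classical. The encoding is the rotation correspondence
\cite[Section 2.3.2]{Knuth}, written with the Butcher product as in~\cite{EM},
and the substitution is R\'emy's procedure for growing binary trees~\cite{Remy}.
The two halves of a bracket are, up to reflection, the two pieces of a tree that
Du, Ji, and Zhang~\cite{DJZ} compare and exchange in their involution on
improper edges. Lemma~\ref{lem-rodrigues} is a case of the Rodrigues formula for
Jacobi polynomials \cite[(4.3.1)]{Szego}; Zhang and Zhao~\cite{ZZ} reach the
type A formula for plane trees by Lagrange inversion. The logarithmic derivative
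is used as in the usual proof of the Gauss--Lucas theorem; compare
\cite[Proposition 2.8]{COSW}. We prove below everything that we use from these
sources.

In Section~\ref{sec-insertion} we describe the weight and the insertion in terms
of bracketings. Section~\ref{sec-recurrence} derives the recurrence and solves
it in the case needed for part~(i). Theorem~\ref{thm-main} is proved in
Section~\ref{sec-stable}.

\section{An insertion rule for bracketings}\label{sec-insertion}

We begin with the weight of~\cite{YZ}, for trees with at least two nodes. Let
$\beta(j)$ be the least label in the subtree rooted at $j$. If $j$ has parent
$i$, and $k_1,\dots,k_\ell$ are the siblings to the left of $j$, put
$\alpha(j)=\min\{i,\beta(k_1),\dots,\beta(k_\ell)\}$. Then $\wt(T)$ is the
product of the following variables.
\begin{itemize}
\item The edge from $i$ to its child $j$ carries $s$ if $\alpha(j)<\beta(j)$
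(it is \emph{proper}), and $t$ otherwise.
\item A leaf $j$ carries $x_{\max\{\alpha(j),\,j\}}$.
\item An interior node $i$ with leftmost child $j$ carries
$y_{\max\{i,\,\beta(j)\}}$.
\end{itemize}
In type B, that is, in the sum defining $F_n^*$, the nodes $1$ and $2$ carry no
variable.\footnote{This is the convention of \cite[Section 3]{YZ} and of the
initial value $F_1^*=t(sx_3+ty_3)$ in \cite[Section 4]{YZ}. Keeping the two
variables would multiply $F_n^*$ by $x_2y_2$, which does not affect stability.
For $s$ and $t$ we follow the figures and the grammars of~\cite{YZ}. The
displayed formula for $\wt$ there exchanges them, which does not affect
Theorem~\ref{thm-main}.}

For trees $L$ and $R$ with disjoint labels, let $(LR)$ be the tree obtained by
attaching $R$ to the root of $L$ as its rightmost subtree. Every tree with at
least two nodes has this form in exactly one way. By iteration, $\mathcal T_m$
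is identified with the set of \emph{bracketings} of $[m]$: the fully
parenthesized words in which each of the \emph{letters} $1,\dots,m$ occurs once.
We call a subexpression $(LR)$, possibly the whole word, a \emph{pair} with
\emph{halves} $L$ and $R$. The set $\mathcal T_n^*$ consists of the bracketings
of $[n+2]$ that contain the pair $(21)$.

\begin{lem}\label{lem-weight}
The weight of a tree is a product over its pairs. With
$k=\max\{\min L,\min R\}$, the pair $(LR)$ contributes
\begin{itemize}
\item a factor $s$ if $\min L<\min R$, and a factor $t$ otherwise;
\item a factor $x_k$ if $R$ is a letter, and a factor $y_k$ if $L$ is a letter.
\end{itemize}
The only exception is that in type B the pair $(21)$ contributes just $t$.
\end{lem}

\begin{proof}
A node $i$ with subtrees $T_1,\dots,T_d$ is written
$(\cdots((i\,T_1)T_2)\cdots T_d)$. Thus pairs correspond to edges: the edge from
$i$ to the root $j$ of $T_\ell$ gives the pair in which $R=T_\ell$ and $L$ is
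formed by $i,T_1,\dots,T_{\ell-1}$. Hence $\min L=\alpha(j)$ and
$\min R=\beta(j)$. Finally, $R$ is a letter exactly when $j$ is a leaf, and then
$j$ carries $x_k$. Likewise $L$ is a letter exactly when $j$ is the leftmost
child of $i$, and then $i$ carries $y_k$.
\end{proof}

For example, $(((42)5)(31))$ is the tree whose root $4$ has children $2,5,3$,
with $1$ below $3$. Its pairs $(42)$, $((42)5)$, $(31)$ and the whole word
contribute $tx_4y_4$, $sx_5$, $tx_3y_3$ and $t$.

To insert a letter $m\ge3$ into a bracketing of $[m-1]$, choose a letter or a
pair $U$ and substitute
\begin{equation}\label{eq-insert}
U\longrightarrow (U\,m)\quad\text{or}\quad(m\,U).
\end{equation}
Every bracketing of $[m]$ arises exactly once, since $m$ is a half of exactly
one pair and $U$ must be the other half. The result contains $(21)$ if and only
if the original does and $U$ is neither the letter $1$ nor the letter $2$. So in
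both types, the permitted choices of $U$ are \emph{the pairs and the letters
that carry a variable}.

\begin{lem}\label{lem-insert}
The two trees obtained from $T$ by \eqref{eq-insert} have total weight
\[
\begin{cases}
(sx_m+ty_m)\,\wt(T), & \text{if $U$ is a pair},\\[2pt]
(s+t)\,x_my_m\,\wt(T)/v, & \text{if $U$ is a letter carrying the variable $v$}.
\end{cases}
\]
\end{lem}

\begin{proof}
Since $m$ is the largest letter, the halves of every old pair keep their minima.
By Lemma~\ref{lem-weight}, the old pairs therefore keep their contributions,
except that $v$ is lost when $U$ is a letter, because a pair takes its place.
The new pair $(U\,m)$ contributes $sx_m$, times $y_m$ if $U$ is a letter. The
new pair $(m\,U)$ contributes $ty_m$, times $x_m$ if $U$ is a letter.
\end{proof}

\begin{rem}
On plane trees, \eqref{eq-insert} gives the operations N1 and N2 of~\cite{YZ}
when $U$ is a letter, and the operations E1 and E2 when $U$ is a pair.
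\end{rem}

\section{A univariate recurrence for Narayana polynomials}\label{sec-recurrence}

For $r\ge0$, sum the weights over $\mathcal T_{r+2}$ in type A, or over
$\mathcal T^*_r$ in type B, and replace every $x_k$ by $z+x_k$ and every $y_k$
by $z+y_k$. Call the result $p_r(z)$. All derivatives below are taken with
respect to $z$. The bracketings of $[2]$ are $(12)$ and $(21)$, so
\begin{equation}\label{eq-initial}
\begin{aligned}
&\text{type A:}&\quad p_r(0)&=F_{r+1},&\quad p_0&=(s+t)(z+x_2)(z+y_2);\\
&\text{type B:}&\quad p_r(0)&=F^*_r,&\quad p_0&=t.
\end{aligned}
\end{equation}

\begin{prop}
Let $r\ge1$, and put $X=z+x_{r+2}$ and $Y=z+y_{r+2}$. In both types,
\begin{equation}\label{eq-rec}
p_r=r\,(sX+tY)\,p_{r-1}+(s+t)\,XY\,p_{r-1}'.
\end{equation}
\end{prop}

\begin{proof}
Sum Lemma~\ref{lem-insert}, with $m=r+2$, over $T$ and $U$. A bracketing of
$[r+1]$ has $r$ pairs, which gives the first term. Its shifted weight is a
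monomial in $s,t$ times one factor $z+v$ for each letter carrying a variable
$v$. Omitting one of these factors in all possible ways gives the derivative,
and hence the second term.
\end{proof}

\begin{lem}\label{lem-rodrigues}
Set $s=t=1$, $x_k=x$ and $y_k=1$ for all $k$, and let $q=(z+x)(z+1)$. For
$r\ge0$,
\[
p_r=(r+2)\,(q^{r+1})^{(r)}\quad\text{in type A},
\qquad
p_r=(q^r)^{(r)}\quad\text{in type B}.
\]
\end{lem}

\begin{proof}
The case $r=0$ is \eqref{eq-initial}. For $r\ge1$, the recurrence
\eqref{eq-rec} reads $p_r=rq'p_{r-1}+2qp_{r-1}'$. Since $q''=2$, the Leibniz
rule gives, for any polynomial $g$,
\[
rq'g^{(r-1)}+2qg^{(r)}=2(qg)^{(r)}-r(q'g)^{(r-1)};
\]
the two terms $2r(r-1)g^{(r-2)}$ that arise on the right for $r\ge2$ cancel.
Taking $g=q^{n-1}$, so that $q'g=(q^n)'/n$, we get
\[
rq'\,(q^{n-1})^{(r-1)}+2q\,(q^{n-1})^{(r)}=\frac{2n-r}{n}\,(q^n)^{(r)}.
\]
For $n=r+1$ the constant is $(r+2)/(r+1)$, and this is the induction step in
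type A. For $n=r$ the constant is $1$, and this is the induction step in type B.
\end{proof}

\section{Stability of the multivariate Narayana polynomials}\label{sec-stable}

Both parts of the theorem are now obtained by evaluating at $z=0$.

\begin{proof}[Proof of Theorem~\ref{thm-main} (i)]
When $s=t$, every edge carries $t$. This accounts for the factors $t^n$ and
$t^{n+1}$, so we may take $s=t=1$. Write $[z^j]$ for the coefficient of $z^j$.
By \eqref{eq-initial} and Lemma~\ref{lem-rodrigues},
\begin{align*}
F_n&=(n+1)(n-1)!\,[z^{n-1}](z+x)^n(z+1)^n
    =\frac{(n+1)!}{n}\sum_{k=1}^n\binom nk\binom n{k-1}x^k,\\
F_n^*&=n!\,[z^n](z+x)^n(z+1)^n=n!\sum_{k=0}^n\binom nk^2x^k.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main} (ii)]
Fix $s,t>0$, and fix values in $\mathbb H_+$ for all the $x_k$ and $y_k$. We
show by induction on $r$ that $p_r(z)\ne0$ whenever $\operatorname{Im}z\ge0$.
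For $r=0$ this is clear from \eqref{eq-initial}. Let $r\ge1$. By induction,
$p_{r-1}(z)=c\prod_j(z-\zeta_j)$ with $c\ne0$ and
$\operatorname{Im}\zeta_j<0$, the product possibly being empty. For
$\operatorname{Im}z\ge0$, the recurrence \eqref{eq-rec} gives
\[
\frac{p_r(z)}{XY\,p_{r-1}(z)}
=\frac{rs}{Y}+\frac{rt}{X}+\sum_j\frac{s+t}{z-\zeta_j}.
\]
On the right, every numerator is positive and every denominator lies in
$\mathbb H_+$. The sum therefore has negative imaginary part, and
$p_r(z)\neq0$. Taking $z=0$ shows that $F_n$ and $F_n^*$ do not vanish at the
chosen point.
\end{proof}

\begin{rem}
In type A the same induction works for $s>0$ and $t=0$, since $p_0$ is still
nonzero and the term $rs/Y$ remains. This is the case that Yang and Zhang apply
to Stirling permutations and the second-order Eulerian polynomials.
\end{rem}

\end{document}
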